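# Nonlinearity-induced Thouless Pumping of Solitons at Every Fraction in a Single Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinearity can pump a soliton by a fraction of a unit cell per cycle even when all linear bands are topologically trivial. The fractions 1/2, 1/3 and 1/4 were found numerically, each in its own lattice. Here we prove that one lattice, under one fixed drive, pumps linearly stable solitons at *every* rational rate between −1 and 1. It has 22 sites per cell, a uniform Kerr nonlinearity, no on-site potentials, and zero Chern number in every band. The initial soliton alone selects the fraction, and arbitrarily many fractions coexist at the same norm. This follows from a general theorem: every reversible lattice gas, restricted to its bound configurations, is the one-cycle map of a family of multi-peak solitons in a topologically trivial pump. The theorem also yields fractions that are exponentially small in the norm. Existence, stability and adiabatic following are proved on the infinite lattice.

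---

A Thouless pump converts a slow periodic modulation into quantized transport [1]. In a Kerr medium the transported object can be a soliton [2]. At weak nonlinearity its displacement follows the Chern number of a linear band [3]. At stronger nonlinearity it can follow an average over several bands, which produces a few fractional plateaus as the power is raised [4].

The linear bands do not always decide the outcome [5]. Tao, Zhang and Xu found displacements of 1, 1/2, 1/3 and 1/4 cells per cycle in chains whose bands are all trivial [6]. Their off-diagonal examples are numerical. They use 3, 5, 7 and 9 sites per cell, with potentials and nonlinear coefficients chosen separately for each fraction. Later work obtained further displacements from inter-site nonlinearity [7], nonreciprocity [8] and quasiperiodic lattices [9], and pumped multipole solitons in nonlocal media [10]. Invariants have been formulated in terms of nonlinear bands [11], quantum bound states [12] and the soliton itself [13]. To our knowledge, only finitely many quantized displacements have been exhibited for any given pump. This leaves open whether fixing the lattice and the drive limits the denominators that can occur.

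Here we prove that it does not, even when the linear Hamiltonian is trivial. We first show that modulated hoppings can make the peaks of a soliton obey any reversible lattice-gas rule. We then give one rule whose bound states travel at every rational speed in a prescribed interval, and another whose bound states are exponentially slow.

*Model*.—We consider a one-dimensional lattice with $p$ sites per cell, governed by

$$i\dot\psi_x=-\sum_yJ_{xy}(\theta)\psi_y-|\psi_x|^2\psi_x,\qquad\theta=\varepsilon t.\tag{1}$$

A *drive* is a symmetric matrix $J(\theta)$ of finite range, with nonnegative entries and zero diagonal. It is smooth and 1-periodic in $\theta$, and invariant under translation by a cell. This is the equation of Ref. [6] with $m_x=0$ and $g_x=-1$, except that hopping may extend beyond nearest neighbors. The norm $N=\|\psi\|^2$ is conserved. The center of mass is $x_c=\langle\psi,X\psi\rangle/N$, where $X$ multiplies by the cell index.

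An instantaneous soliton is a solution $e^{i\omega t}u$ at frozen $\theta$, with $u$ real and exponentially localized:

$$\omega u-Ju-u^3=0.\tag{2}$$

A small perturbation $v+iw$ of $u$ obeys

$$\dot v=L_-w,\quad\dot w=-L_+v,\qquad L_-=\omega-J-u^2,\quad L_+=\omega-J-3u^2.\tag{3}$$

We call $u$ *linearly stable* if Eq. (3) conserves a bounded quadratic form $Q(v,w)$ with two properties. It is unchanged when a multiple of $u$ is added to $w$, and for $w\perp u$ it is at least a positive multiple of $\|v\|^2+\|w\|^2$. Every linear perturbation then stays bounded, apart from a drift of the overall phase.

*Nonlinearity-induced pumping of a lattice gas*.—A lattice gas has $d$ tracks, each holding at most one particle per cell. A configuration is a finite nonempty set $\sigma\subset\mathbb Z\times\{1,\dots,d\}$. A *rule* $\Gamma$ is a finite composition of two kinds of operation:

- A *collision* applies the same particle-number-preserving permutation of $\{0,1\}^d$ in every cell.
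- A *shift* translates one track by one cell.

We call $\sigma$ *$G$-bound* if consecutive occupied cells are at most $G$ apart in every configuration of its orbit.

**Theorem 1.** *For every rule $\Gamma$ and every $G\ge1$ there is a drive with $p=2d+4$ that has the following properties.*

*(i) The $p$ bands of the linear Hamiltonian $-J$ are nondegenerate at every $(k,\theta)$, and each has Chern number zero.*

*(ii) Every $G$-bound $\sigma$ gives a smooth family of linearly stable solitons $u^\sigma(\theta)$, $\theta\in\mathbb R$, of norm $N=2|\sigma|$, with two peaks for each particle. Translating $\sigma$ translates $u^\sigma$, and*

$$u^\sigma(\theta+1)=u^{\Gamma\sigma}(\theta).\tag{4}$$

*(iii) Fix $\sigma$ and $\theta_1>0$, and solve Eq. (1) with $\psi(0)=u^\sigma(0)$. As $\varepsilon\to0$, uniformly for $0\le\varepsilon t\le\theta_1$, the solution equals $u^\sigma(\varepsilon t)$ up to a phase and an error $O(\varepsilon)$ in $\ell^2$. The two centers of mass also differ by $O(\varepsilon)$.*

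The drive does not depend on $\sigma$, so one equation serves solitons with arbitrarily many peaks. The proof is in the Supplemental Material, and the mechanism is as follows.

Each particle is stored twice, as a positive peak and a negative peak. To move a peak, we raise the hopping to an empty site beyond the self-trapping threshold of the dimer [14] and then lower it. Weak couplings to peaks of the opposite sign decide on which site it ends. Such couplings also stabilize the relative phases of all the peaks. Finally, we scale all hoppings down and run the drive backward. The linear eigenstates do not depend on the scale and retrace their path, while the peaks remain self-trapped.

Switching a bistable element by lowering its barrier under a small bias is a known idea in adiabatic logic [15]. We also borrow controlled swaps from conservative logic [16]. Computation by soliton collisions was studied in Ref. [17], whereas here the rule is executed along a single branch of stationary states.

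*Nonlinearity-induced pumping at every fraction*.—We now choose a rule in which two slow particles enclose a stream of fast ones.

**Theorem 2.** *For each integer $R\ge1$ there is one drive, with $p=12R+10$ and all Chern numbers zero, with the following property. For all integers $m\ge1$ and $|n|\le Rm$, a linearly stable soliton of norm*

$$N=4(R+1)m+4$$

*recovers its shape after $m$ cycles, translated by exactly $n$ cells. If $n$ and $m$ are coprime, no smaller number of cycles restores its shape.*

*Proof.* Put $s=R+1$. Take slow tracks $\mathsf S_q$ of velocity $q\in\{-R,\dots,R\}$. Take fast tracks $\mathsf T_c^\pm$ of velocity $\pm s$, labeled by $c$ modulo $2R+1$. Thus $d=6R+3$. In a cell containing exactly one slow and one fast particle, the collision is

$$(\mathsf S_q,\mathsf T_c^\pm)\longmapsto(\mathsf S_{q+c},\mathsf T_c^\mp),\tag{5}$$

with addition modulo $2R+1$. All other patterns are fixed, so this is a permutation. The rule is this collision followed by shifting each track by its velocity.

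Choose an $m$-periodic sequence $q_\tau\in\{-R,\dots,R\}$ whose sum over a period is $n$. Define the positive integers $l=sm-n$ and $l'=sm+n$. Let the two slow particles follow

$$Y_{\tau+1}=Y_\tau+q_\tau,\qquad Z_\tau=Y_{\tau-l}-sl.$$

Then $Y_\tau-Z_\tau\ge l>0$. Since $l+l'=2sm$ and $Y_{\tau+2sm}=Y_\tau+2sn$, we also have $Y_\tau=Z_{\tau-l'}+sl'$.

At every integer time $\tau$, let a fast particle with label $c_\tau=q_\tau-q_{\tau-1}$ leave $Y_\tau$ to the left. At time $\tau+l$ it reaches $Z_{\tau+l}$. There Eq. (5) changes the slow velocity from $q_{\tau-1}$ to $q_\tau$, as the definition of $Z$ requires. The reflected particle reaches $Y_{\tau+2sm}$ at time $\tau+2sm$. Its label equals $c_{\tau+2sm}$, so it again produces the required change of velocity. It then serves as the particle emitted at that time.

Because $|q_\tau|<s$, each fast particle lies strictly between the slow ones between its reflections. For the same reason, fast particles moving in the same direction never coincide. These world lines therefore form an orbit of the rule, with $2sm+2$ particles.

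Successive left-movers are $s+q_\tau\le2R+1$ cells apart and span the interval between the slow particles. The orbit is thus $(2R+1)$-bound, whatever $m$ and $n$ are. After $m$ steps it is translated by $n$ cells, and Theorem 1 gives the soliton. A return after $m'$ cycles with translation $n'$ would force $n'/m'=n/m$, which proves the last claim. ∎

For $R=1$ the lattice has 22 sites per cell. At the single norm $N=8m+4$ it supports all $2m+1$ displacements $-1,-1+1/m,\dots,1$. Hence no quantity determined only by the equation and the norm can give the displacement of every linearly stable soliton. Invariants attached to a particular state, such as those of Refs. [6,13], are not affected by this conclusion.

*Nonlinearity-induced pumping at exponentially small fractions*.—The denominator in Theorem 2 grows linearly with the norm. It can grow much faster if the soliton counts cycles in binary.

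**Theorem 3.** *There is one drive, with $p=22$ and all Chern numbers zero, with the following property. For every $L\ge1$, a linearly stable soliton of norm $2L+2$ is translated by exactly one cell in $2^{L+2}+2L+1$ cycles.*

*Proof.* Two stationary tracks store the digits 0 and 1, and $\varnothing$ denotes a cell without a digit. A head has states $\mathsf A,\mathsf F$ of velocity $+1$ and states $\mathsf B,\mathsf C,\mathsf D,\mathsf E$ of velocity $-1$. The state $\mathsf D$ consists of two particles on two tracks. Each other state is one particle on its own track, so $d=9$. The collisions are

$$\begin{array}{llll}
\mathsf A1\to\mathsf A0,&\mathsf A0\to\mathsf B1,&\mathsf B0\to\mathsf B0,&\mathsf B\varnothing\to\mathsf A\varnothing,\\
\mathsf A\varnothing\to\mathsf C\varnothing,&\mathsf C0\to\mathsf D\varnothing,&\mathsf D0\to\mathsf D0,&\mathsf D\varnothing\to\mathsf E0,\\
\mathsf E\varnothing\to\mathsf F\varnothing,&\mathsf F0\to\mathsf F0,&\mathsf F\varnothing\to\mathsf B\varnothing.
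\end{array}$$

This map is injective and conserves particle number, so it extends to a number-preserving permutation. Each collision is followed by the shifts.

Start with zeros in cells $1,\dots,L$ and the head $\mathsf A$ in cell 1. The first row of collisions increments the binary number, whose least significant digit is on the left. An increment with $k<L$ carries takes $2k+2$ steps and occurs $2^{L-k-1}$ times.

At overflow the head resets all digits and transfers the digit in cell $L$ to cell 0. Its path is $1\to L+1\to-1\to L\to-1\to0$, which takes $4L+5$ steps and ends in state $\mathsf A$. The initial configuration has then moved one cell to the left, after

$$\sum_{k=0}^{L-1}2^{L-k-1}(2k+2)+4L+5=2^{L+2}+2L+1$$

steps. The orbit is 1-bound, so Theorem 1 applies. ∎

Running the two rules on disjoint tracks gives the conclusions of Theorems 2 and 3 in one equation with a larger cell.

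In summary, we have proved that one topologically trivial Kerr lattice can pump solitons at all rational rates in a prescribed interval, and that such pumps can execute any reversible lattice gas on its bound configurations. The construction is an existence result and is less convenient experimentally than that of Ref. [6]. Its solitons have many peaks, and its weak couplings extend over seven cells in Theorem 2 with $R=1$. We have not estimated how weak these couplings must be. We prove linear stability and nonlinear following over any fixed number of cycles, at a driving rate that depends on the soliton. Whether one nearest-neighbor chain can support every fraction in an interval remains open.

---

# Supplemental Material

This supplement proves Theorem 1. Section S-1 builds the drive and proves (i), Sections S-2 and S-3 prove (ii), and Section S-4 proves (iii).

There is one small parameter $\kappa>0$. In Sections S-1 to S-3, the positive constants $c,C$ and all $O(\cdot)$ bounds depend only on $\Gamma$ and $G$. One sufficiently small $\kappa$ therefore works for every $\sigma$.

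## S-1. A drive with topologically trivial bands

*Moves*.—Add two spare tracks $a^*,b^*$, initially empty. A *move* $[a,b;P_{\rm in},P_{\rm out}]$ pairs track $a$ in each cell $j$ with a different track $b$ in cell $j+o$. The offset $o$ is 0 unless stated. Each condition $P$ is either "false" or a list of requirements that certain other tracks in cell $j$ be occupied or empty. The empty list is "true."

The move is *applicable* if no pair is doubly occupied, and the particle in each occupied pair is at $b$ exactly when $P_{\rm in}$ holds. The move places that particle at $b$ if $P_{\rm out}$ holds, and at $a$ otherwise.

A shift of track $a$ is $[a,a^*;\text{false},\text{true}]$ followed by $[a^*,a;\text{false},\text{true}]$ with offset $\pm1$. Next consider the sequence

$$[a,a^*;\text{false},P],\quad[b,b^*;\text{false},P],\quad[b,a^*;P,\text{false}],\quad[a,b^*;P,\text{false}].$$

Where $P$ fails, nothing moves. Where $P$ holds, both tracks are emptied into the spares and refilled crosswise. Each move is applicable in both cases.

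If $P$ specifies all the other $d-2$ original tracks, this sequence transposes two cell patterns that differ in the position of one particle. Such transpositions connect all patterns with a given particle number, so they generate every collision.

Thus $\Gamma$ is a fixed sequence of applicable moves. Each move involves a spare track, and the spare tracks are empty at the end. Let $E\ge1$ bound the distance of any particle from its starting cell during the sequence, and put $\rho=G+2E$.

*Hoppings*.—Replace each position on the $d+2$ tracks by two sites, labeled $+$ and $-$. A particle occupies both. Each move is performed first on the $+$ copy and then on the $-$ copy. The paired sites of the moving copy are the *active dimers*, with adjacency matrix $\Sigma$.

Let $n_y$ denote the occupations of the resting copy. Whenever an active dimer is occupied, the corresponding resting pair has $n_a+n_b=1$. If $P$ requires the positions in $P_1$ to be occupied and those in $P_0$ to be empty, define

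$$\ell_P=(1-2|P_1|)(n_a+n_b)+2\sum_{y\in P_1}n_y-2\sum_{y\in P_0}n_y.$$

Also set $\ell_{\rm false}=-(n_a+n_b)$. For an occupied dimer, $\ell_P=1$ if $P$ holds, and $\ell_P\le-1$ otherwise.

Define a symmetric matrix $W_P$ as follows. For each active dimer, couple the resting site $y$ to the active site $a$ if the coefficient of $n_y$ in $\ell_P$ is positive, and to $b$ if it is negative. The strength is $p$ times the absolute value of that coefficient.

Let $K_{xy}=1$ for sites of opposite label at most $\rho$ cells apart, and $K_{xy}=0$ otherwise. The forward drive is

$$J^{\rm f}=J_d\Sigma+\kappa\left(K+\alpha W_{P_{\rm in}}+\beta W_{P_{\rm out}}\right)+V.\tag{S1}$$

Here $V$ is a static drive of range two cells, with entries below $\kappa^2$, to be chosen shortly. For each move and each copy, the parameters $(J_d,\alpha,\beta)$ traverse five straight segments:

$$(0,0,0)\xrightarrow{1}(0,1,0)\xrightarrow{2}(\tfrac23,1,0)\xrightarrow{3}(\tfrac23,0,1)\xrightarrow{4}(0,0,1)\xrightarrow{5}(0,0,0).$$

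Concatenating them gives $J^{\rm f}(\vartheta)$ for $0\le\vartheta\le1$, equal to $\kappa K+V$ at both ends.

The full drive is $J=\lambda J^{\rm f}(\vartheta)$, where in one period $(\lambda,\vartheta)$ follows

$$(1,0)\to(1,1)\to(\kappa^2,1)\to(\kappa^2,0)\to(1,0).\tag{S2}$$

We call the last three legs the *return*. The particles do not move during the return. All segments are parametrized smoothly, with every derivative vanishing at their ends.

*Bands*.—The Bloch matrix of $V$ is

$$V(k)=V_0+\sum_{j=1,2}\left(V_je^{ijk}+V_j^{T}e^{-ijk}\right),$$

where all $V_j$ are real and $V_0$ is symmetric with zero diagonal. For $0<k<\pi$, the linear map $(V_0,V_1,V_2)\mapsto V(k)$ is onto the Hermitian matrices, because $\sin k\ne0$ and $\cos k,\cos2k$ never vanish together. For $k=0,\pi$ it is onto the real symmetric matrices.

Matrices with a repeated eigenvalue form a finite union of submanifolds. Their codimension is at least 3 in the Hermitian case and at least 2 in the real symmetric case [18]. The variables $(k,\vartheta)$ supply only two dimensions in the first case and one in the second. By parametric transversality, almost every $V$ in the allowed box makes all eigenvalues simple. Negative $k$ follows by complex conjugation. Fix such a $V$.

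The band projections do not depend on $\lambda$. The Berry curvature of each band therefore has the form $\vartheta'(\theta)\,\Omega(k,\vartheta(\theta))$. Its integral over $\theta$ vanishes, since $\vartheta$ goes from 0 to 1 and back. This proves (i).

## S-2. Instantaneous solitons at fixed frequency

We continue solutions from decoupled blocks, as in the anticontinuum method [19]. The dimers pass close to a bifurcation, so explicit estimates are needed. Fix $\omega\in[9/10,5/4]$.

On segments 2–4 of the forward drive, the *blocks* are the active dimers and the remaining single sites, and we put $\mathcal W=J-J_d\Sigma$. At all other times every site is a block and $\mathcal W=J$. A block carrying a copy of a particle is a *peak*, and there are $M=2|\sigma|$ peaks. By Eqs. (S1) and (S2), the largest row sum $h_0$ of $\mathcal W$ satisfies

$$h_0^2\le C\lambda\kappa^2.\tag{S3}$$

We first solve Eq. (2) in each block, treating $h=\mathcal Wu=O(\kappa)$ as given.

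*Regular blocks*.—An empty block has a unique small solution, of size $O(|h|)$, because $\omega-J_d>1/5$. A single-site peak has a unique solution near $\pm\sqrt\omega$, with the sign of its label. Both solutions have bounded derivatives in $h$.

*An occupied dimer*.—Take label $+$, since the other case follows by an overall change of sign. The equations are

$$(\omega-u_a^2)u_a-J_du_b=h_a,\qquad(\omega-u_b^2)u_b-J_du_a=h_b.$$

Put $S=u_a+u_b$, $D=u_a-u_b$, $H=h_a+h_b$ and $\eta=(h_a-h_b)/2$. For $S>0$ the equations are equivalent to

$$D^3+rD=\eta,\qquad S^2=4(\omega-J_d)-3D^2-\frac{4H}S,\qquad r:=2J_d-\omega+\frac{3H}{2S}.\tag{S4}$$

Assume that either $|\eta|\ge\kappa/2$ or $J_d=2/3$, and fix $S\in[1/2,2]$ for the moment. In the first case the cubic has exactly one root with the sign of $\eta$, and we choose it. In the second case $r\ge1/13$, and the cubic has only one real root. The choices agree when both apply. The root satisfies

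$$D^2+r\ge0,\qquad3D^2+r\ge c(D^2+\kappa^{2/3}),\qquad D^2=\max(-r,0)+O(\kappa^{2/3}).\tag{S5}$$

The first two bounds are immediate when $r\ge1/13$. Otherwise they follow from $D^2+r=|\eta/D|$ and $3D^2+r=2D^2+|\eta/D|$. For the third, the number $\zeta=D^2-\max(-r,0)$ lies between 0 and $\min(D^2,D^2+r)$, so $\zeta^{3/2}\le|\eta|$.

Differentiating the cubic gives

$$|\partial_\eta D|\le C\kappa^{-2/3},\qquad|\partial_rD|+|\partial_\eta D^2|\le C\kappa^{-1/3},\qquad|\partial_rD^2|\le1.$$

By Eq. (S5), the right side of the equation for $S^2$ lies within $O(\kappa^{2/3})$ of $[9/10,5/2]$. Its derivative in $S$ is $O(\kappa)$. Its square root is therefore a contraction of $[1/2,2]$, and this determines $S$.

The resulting $(u_a,u_b)$ is continuous in all parameters, and its derivative in $h$ is $O(\kappa^{-2/3})$. Equations (S4) and (S5) also give

$$I:=u_a^2+u_b^2=2(\omega-J_d)-D^2+O(\kappa)=\min(\omega,2\omega-2J_d)+O(\kappa^{2/3}),\tag{S6}$$

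and $u_au_b=\min(J_d,\omega-J_d)+O(\kappa^{2/3})$. In particular, $u_a,u_b\ge-C\kappa^{2/3}$.

*The whole lattice*.—Consider sequences with $\|u\|_\infty\le2$ that lie, on every single-site block, within a small constant $\delta_0$ of the unperturbed value $0$ or $\pm\sqrt\omega$. They form a closed convex set. On segment 2 or 4, an occupied $+$ dimer has

$$h_a-h_b=-\kappa\sqrt\omega\Big[p\,\ell_P+\sum_y(K_{ay}-K_{by})n_y\Big]+O(\kappa\delta_0+\kappa^2),$$

with $P=P_{\rm in}$ or $P_{\rm out}$, respectively. The sum has modulus at most $p/2$, since $a$ and $b$ are at most one cell apart. As $p\ge6$, for small $\delta_0$ we obtain $|\eta|\ge\kappa/2$, and $D<0$ exactly when $P$ holds. On segment 3 we have $J_d=2/3$. The dimer solution is thus always available.

Send $u$ to the collection of block solutions in the field $h=\mathcal Wu$. This map preserves our set and has Lipschitz constant $O(\kappa\cdot\kappa^{-2/3})$ in $\ell^\infty$. It has a unique fixed point, which solves Eq. (2).

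On an empty block, $|u|$ is at most $Ch_0$ times the largest amplitude within $\rho+1$ cells. Iterating this bound gives exponential decay away from the peaks. The total norm on empty blocks is therefore $O(\kappa^2M)$.

At $J_d=0$, the dimer solution is the pair of single-site solutions with the peak at $b$ exactly when $P$ holds. Applicability of the move and uniqueness of the fixed point then show that the solutions match at the start of segment 2. At the end of segment 4 they match the updated configuration. At the other junctions the block solutions agree directly. Hence $u(\omega,\theta)$ is continuous in $\ell^2$, is covariant under translations, and after one period is the solution belonging to $\Gamma\sigma$.

## S-3. Stability and conservation of the norm

Stability of out-of-phase peaks in weakly coupled chains, and its connection with negative eigenvalue counts, are known [20]. Here we need bounds that hold near the dimer bifurcation for every $M$. Operators act on real $\ell^2$, and $\mathrm{neg}$ denotes the dimension of the negative spectral subspace.

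*Step 1: the operator $L_+$*.—Up to $\mathcal W$, whose operator norm is $O(\kappa)$, the operators $L_\pm$ are direct sums of block matrices $l_\pm$. Empty blocks have $l_\pm\ge c$. Single-site peaks have $l_-=O(\kappa)$ and $l_+\le-c$.

On an occupied dimer use the basis $e=(u_a,u_b)/\sqrt I$ and $f=(u_b,-u_a)/\sqrt I$. We have $l_-e=O(\kappa)$, $\operatorname{tr}l_-=2\omega-I$ and $l_+=l_--2\operatorname{diag}(u_a^2,u_b^2)$. With Eqs. (S5) and (S6), these give

$$\begin{aligned}
\langle f,l_-f\rangle&=2\omega-I+O(\kappa)\ge c,\\
\langle e,l_+e\rangle&=-2(u_a^4+u_b^4)/I+O(\kappa)\le-c,\\
\delta:=\langle f,l_+f\rangle&=2(D^2+r)+S^2D^2/I+O(\kappa)\ge c(D^2+\kappa^{2/3}),\\
\gamma:=\langle f,l_+e\rangle&=-2u_au_bSD/I+O(\kappa),\qquad\gamma^2\le C\delta.
\end{aligned}\tag{S7}$$

Let $\mathcal E$ be spanned by the $M$ vectors $e$, where $e$ is the site vector for a single-site peak. The form of $L_+$ is at most $-c$ on unit vectors of $\mathcal E$, and at least $c\kappa^{2/3}$ on unit vectors of $\mathcal E^\perp$. Thus $L_+$ is invertible and $\mathrm{neg}\,L_+=M$. By the implicit function theorem, the continuous branch $u(\omega,\theta)$ is smooth.

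*Step 2: a positive operator*.—Set $\Lambda=\kappa^{5/6}$. We claim that

$$B:=L_--\Lambda L_+^{-1}\ge c\Lambda.\tag{S8}$$

Consider the form

$$\mathcal F(w,v)=\langle w,L_-w\rangle+2\sqrt\Lambda\langle w,v\rangle+\langle v,L_+v\rangle=\langle w,Bw\rangle+\langle y,L_+y\rangle,$$

where $y=v+\sqrt\Lambda L_+^{-1}w$. Restrict it to the subspace $\mathcal V$, of codimension $M$, on which $v_e=c_1\sqrt\Lambda\,w_e$ at every peak. Here $c_1>0$ is a small constant.

On an occupied dimer, the two terms linear in $v_f$ obey

$$2\sqrt\Lambda\,|w_fv_f|+2c_1\sqrt\Lambda\,|\gamma w_ev_f|\le\frac\delta2v_f^2+\frac{4\Lambda}\delta w_f^2+Cc_1^2\Lambda w_e^2.$$

Since $\Lambda/\delta=O(\kappa^{1/6})$, this block contributes at least

$$cw_f^2+\left[(2c_1-Cc_1^2)\Lambda-C\kappa\right]w_e^2+\frac\delta2v_f^2.$$

A single-site peak gives the same bound without the $f$ terms. An empty block gives at least $c(|w|^2+|v|^2)$. The correction from $\mathcal W$ has relative size $O(\kappa)$, which is much smaller than $\Lambda$. Choosing $c_1$ and then $\kappa$ small yields $\mathcal F\ge c\Lambda(\|w\|^2+\|v\|^2)$ on $\mathcal V$.

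Now fix $w\ne0$. Consider all pairs whose first entry is a multiple of $w$ and whose $y$ lies in the negative subspace of $L_+$. They form a space of dimension $M+1$, which contains a nonzero element of $\mathcal V$. The first entry of that element cannot vanish, since then $\mathcal F<0$. Normalizing it to $w$ gives $\langle w,Bw\rangle\ge\mathcal F\ge c\Lambda\|w\|^2$, which is Eq. (S8).

*Step 3: the operator $L_-$*.—Since $L_-u=0$, every bounded real sequence $\varphi$ satisfies

$$\langle\varphi u,L_-\varphi u\rangle=\sum_{\{x,y\}}J_{xy}u_xu_y(\varphi_x-\varphi_y)^2.\tag{S9}$$

Give $\varphi$ an arbitrary constant value on each peak. Give each empty block the value of a nearest peak, breaking ties in a fixed order. Then only bonds between different blocks contribute. Because $\sigma$ is $G$-bound, all contributing bonds lie within $C$ cells of a peak.

Number the particles from left to right at the start of the cycle. Call two peaks *linked* if they have opposite labels and belong to the same particle or to consecutive particles. The links form a connected graph.

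By the choice of $\rho$, linked peaks are coupled by $\lambda\kappa K$. Their amplitudes have opposite signs, so their total coefficient in Eq. (S9) is at most $-c\lambda\kappa$. Positive coefficients can arise in three ways:

- A bond with an end in an empty block contributes $O(h_0^2)=O(\lambda\kappa^2)$, by Eq. (S3).
- Peaks with equal labels are coupled only by $\lambda V$, which contributes $O(\lambda\kappa^2)$. This also holds during the return, when every bond of $\Sigma$ has an end on an empty spare track.
- Peaks with opposite labels contribute at most $C\lambda\kappa^{5/3}$, since any component of the wrong sign is $O(\kappa^{2/3})$.

Each such term compares two peaks joined by a path of at most $C$ links. Each link lies on at most $C$ of these paths. The Cauchy–Schwarz inequality gives

$$\langle\varphi u,L_-\varphi u\rangle\le-\lambda\kappa\,(c-C\kappa^{2/3})\sum_{\text{links }\{i,i'\}}(\varphi_i-\varphi_{i'})^2.$$

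This is negative unless $\varphi$ is constant, so $\mathrm{neg}\,L_-\ge M-1$.

*Step 4: the conserved form*.—Define the self-adjoint operator $A=\Lambda+B^{1/2}L_+B^{1/2}$. By Step 1, $A-\Lambda$ is invertible, and the spectrum of $A$ below $\Lambda$ consists of exactly $M$ eigenvalues, counted with multiplicity. Moreover,

$$L_-=B+\Lambda L_+^{-1}=B^{1/2}A(A-\Lambda)^{-1}B^{1/2}.$$

By Step 3, at least $M-1$ of those eigenvalues lie in $(0,\Lambda)$. Since $L_-u=0$, the remaining one is zero. Hence $A\ge0$, and zero is a simple isolated eigenvalue of both $A$ and $L_-$.

Set

$$Q(v,w)=\langle L_+v,BL_+v\rangle+\langle w,B^{1/2}AB^{1/2}w\rangle.\tag{S10}$$

We have $B^{1/2}AB^{1/2}=\Lambda B+BL_+B=BL_+L_-$. This nonnegative operator has zero as an isolated eigenvalue, with eigenspace spanned by $u$. Thus $Q$ has the required phase invariance and lower bound. Along Eq. (3),

$$\tfrac12\dot Q=\langle L_+v,BL_+L_-w\rangle-\langle L_+v,BL_+L_-w\rangle=0.$$

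The soliton is therefore linearly stable.

*Step 5: fixed norm*.—Differentiating Eq. (2) gives $L_+\partial_\omega u=-u$. Hence

$$\partial_\omega\|u\|^2=-2\langle u,L_+^{-1}u\rangle=2\langle u,Bu\rangle/\Lambda>0.$$

By Eq. (S6) and the bound on empty blocks, $\|u\|^2/M\le9/10+O(\kappa^{2/3})$ at $\omega=9/10$. Likewise $\|u\|^2/M\ge7/6-O(\kappa^{2/3})$ at $\omega=5/4$. There is thus a unique smooth $\omega(\theta)$ with $\|u\|^2=M$. The family $u^\sigma(\theta)=u(\omega(\theta),\theta)$ has all the properties in (ii).

## S-4. Adiabatic evolution

Nonlinear adiabatic theorems under other hypotheses appear in Ref. [21]. We give a direct argument using $Q$. Constants may now depend on $\kappa$, $\sigma$ and $\theta_1$, and primes denote $\theta$ derivatives.

The fixed norm gives $\langle u,u'\rangle=0$. We can therefore define smooth real sequences $\chi\perp u$ and $\xi$ by

$$L_-\chi=u',\qquad L_+\xi=u\chi^2-\chi'.$$

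Put $U=u+i\varepsilon\chi+\varepsilon^2\xi$. Expanding in $\varepsilon$ gives

$$\varepsilon U'+i(\omega-J-|U|^2)U=O(\varepsilon^3)\quad\text{in }\ell^2.$$

All derivatives of the drive vanish at $\theta=0$, so $U(0)=u(0)$.

Write $\psi=e^{i\phi}(U+z)$, with $z=v+iw$ and $\phi=\arg\langle u,\psi\rangle$. Then $w\perp u$ and $z(0)=0$. Set $\nu=\dot\phi-\omega$. As long as $\|z\|\le\varepsilon$, Eq. (1) gives

$$\dot z=L_-w-iL_+v-i\nu u+O\big(\varepsilon^3+\varepsilon\|z\|+\varepsilon|\nu|\big).$$

Differentiating $\langle u,w\rangle=0$ shows that $|\nu|\le C(\|z\|+\varepsilon^3)$.

The first two terms conserve $Q$ at frozen $\theta$, and the third lies in its kernel. The explicit time dependence of $Q$ contributes $O(\varepsilon\|z\|^2)$. Consequently

$$\dot Q\le C\big(\varepsilon Q+\varepsilon^3\sqrt Q\big).$$

Gronwall's inequality gives $\|z\|\le C\varepsilon^2$ for $\varepsilon t\le\theta_1$. For small $\varepsilon$ the assumption $\|z\|\le\varepsilon$ therefore persists, and

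$$\psi=e^{i\phi}\left[u+i\varepsilon\chi+O(\varepsilon^2)\right].\tag{S11}$$

Finally, $[X,J]$ is bounded, real and antisymmetric, and the flow preserves the domain of $X$. Equation (S11) yields

$$\frac d{dt}\langle\psi,X\psi\rangle=\langle\psi,i[X,J]\psi\rangle=2\varepsilon\langle\chi,[X,J]u\rangle+O(\varepsilon^2).$$

Since $L_-u=0$, we have $[X,J]u=L_-Xu$. The leading term therefore equals $2\varepsilon\langle u',Xu\rangle=\frac d{dt}\langle u,Xu\rangle$. Integrating over a time at most $\theta_1/\varepsilon$ shows that the two centers of mass differ by $O(\varepsilon)$. This proves (iii) and completes the proof of Theorem 1. ∎
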